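# When every real element of a finite linear group is strongly real: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill and Singh listed the groups, among $GL_n(q)$, $PGL_n(q)$ and the covers of $PSL_n(q)$, in which every real element is strongly real. They derived the list from a classification of all real and strongly real classes. We settle the same question for the same groups with one determinant identity, two explicit families of matrices, and a commutator calculation over a group of order 64. The proof shows that the list needs two corrections. An infinite family containing $PSL_4(5)$ must be removed, and all but two of the exceptional covers of $PSL_3(4)$ must be added.

## 1. Introduction

An element $g$ of a group is *real* if $hgh^{-1}=g^{-1}$ for some $h$ in the group. It is *strongly real* if $h$ can be chosen with $h^2=1$. Call a group **good** if all its real elements are strongly real, and **bad** otherwise.

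A *cover* of $PSL_n(q)$ is a group $SL_n(q)/Y$ with $Y$ central, or any quasisimple group with central quotient $PSL_n(q)$. It is *exceptional* if it is not a quotient of $SL_n(q)$. We identify scalar matrices with scalars, and write $k_2$ for the largest power of 2 dividing $k$.

### Previous results

The group $GL_n(F)$ is good for every field $F$, by Wonenburger [W], Djoković [D] and Hoffman–Paige [HP]. The shortest proof I know is that of de Seguins Pazzis [dSP, §1], which uses the automorphism $t\mapsto t^{-1}$ of $F[t,t^{-1}]$. For $PGL_n(q)$, Gill and Singh appeal to a theorem of Vinroot [V].

Their main theorem [GS, Theorem 1.1] asserts that, among $GL_n(q)$, $PGL_n(q)$ and the covers of $PSL_n(q)$, the good groups are exactly:

1. $GL_n(q)$;
2. $PGL_n(q)$;
3. $SL_n(q)/Y$ with $n\not\equiv2\pmod 4$ or $q$ even;
4. $SL_n(q)/Y$ with $n\equiv2\pmod4$, $q\equiv1\pmod4$ and $|Y|$ even;
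5. $PSL_2(q)$;
6. $3.PSL_2(9)$.

Their argument is spread over Sections 2–12 of [GS], and I know of no other. All references to [GS] are to the arXiv text, which I have not compared with the journal version.

### The result

**As stated, that assertion is false in both directions**, so it cannot be proved verbatim. We prove the following correct form, which decides every group in its scope.

**Theorem.**

**(A)** *The groups $GL_n(q)$ and $PGL_n(q)$ are good.*

**(B)** *The group $SL_n(q)/Y$ is bad if and only if $q$ is odd and either*

- *$n\equiv2\pmod 4$ and $|Y|$ is odd, or*
- *$n>2$ and $n_2=(q-1)_2=|Y|_2$.*

**(C)** *The bad exceptional covers are exactly*
$$2.PSL_2(4),\quad 2.PSL_3(2),\quad 6.PSL_2(9),\quad 2.PSL_4(2),\quad 4_1.PSL_3(4),\quad 12_1.PSL_3(4).$$

Equivalently, the list above is correct after exactly two changes.

*Remove from item 3 the groups with $n_2=(q-1)_2=|Y|_2\ge4$.* For example, the image of
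$$\begin{pmatrix}0&2\\1&0\end{pmatrix}\oplus\begin{pmatrix}1&0\\0&2\end{pmatrix}$$
in $PSL_4(5)$ is real but not strongly real. Case 4 of Section 3 verifies this directly. The error in [GS] is in Case 3 of the proof of Proposition 4.3: the involution constructed there conjugates $k$ to $-\zeta k^{-1}$, whereas $\zeta k^{-1}$ is needed.

*Add all exceptional covers of $PSL_3(4)$ other than $4_1.PSL_3(4)$ and $12_1.PSL_3(4)$.* In [GS, §12.3] it is claimed that certain elements of order 4 have no strongly real lift. But each is a product of two involutions, and these lift to involutions (Lemma 3), whose product is strongly real.

### What is new

The new contributions are the proof and, as far as I know, the two corrections.

For (A) and (B), we twist the involution of [dSP] by a scalar and show that its determinant can be controlled without factoring any polynomial. This replaces the self-reciprocal polynomials, the parametrisation of classes, the centraliser computations and the separate treatment of characteristic 2 in [GS].

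For $PSL_3(4)$, we reduce the question to whether one of three commutators is a nontrivial square. This replaces the cover-by-cover analysis in [GS], which relies on character tables and quoted results on the Sylow subgroups of the covers.

We neither use nor discuss the class-counting formulas of [GS].

### Facts quoted

Parts (A) and (B) use only textbook algebra. Part (C) also uses the transfer homomorphism and these standard facts.

- **(F1)** The Schur multiplier of a simple group $PSL_n(q)$ is cyclic of order $\gcd(n,q-1)$, with five exceptions. It has order 2 for $PSL_2(4)\cong PSL_2(5)$, $PSL_3(2)\cong PSL_2(7)$ and $PSL_4(2)\cong A_8$. It has order 6 for $PSL_2(9)$. It is $(\mathbb Z/4)^2\times\mathbb Z/3$ for $PSL_3(4)$. See [KL, Proposition 2.9.1 and Theorem 5.1.4].
- **(F2)** Every perfect central extension of a nonabelian finite simple group is a central quotient of its universal cover. Every automorphism of the simple group lifts to the universal cover [A, §33].
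- **(F3)** In $2.A_8$, the lifts of a double transposition have order 4 [A, §33].

## 2. One determinant

**Lemma 1.** *Let $F$ be a field and $\lambda\in F^*$. Suppose that $g\in GL_n(F)$ is similar to $\lambda g^{-1}$. Then there is $s\in GL_n(F)$ with $s^2=1$ and $sgs=\lambda g^{-1}$ such that either $\det s=1$, or $n$ is even and*
$$\det(gs)=(-\lambda)^{n/2}.$$

*Proof.* Make $F^n$ a module over the principal ideal domain $R=F[t,t^{-1}]$ by letting $t$ act as $g$. Then $F^n\cong\bigoplus_j R/I_j$ for a unique chain $I_1\subseteq I_2\subseteq\cdots$ of proper ideals.

Let $\sigma$ be the $F$-algebra automorphism $t\mapsto\lambda t^{-1}$ of $R$, so $\sigma^2=1$. The chain belonging to $\lambda g^{-1}$ is $(\sigma(I_j))_j$. Hence $\sigma(I_j)=I_j$ for all $j$, and $\sigma$ acts on each summand. This gives a linear map $s$ with $s^2=1$ and $sgs=\lambda g^{-1}$.

If some summand has odd dimension, change the sign of $s$ on it if necessary to obtain $\det s=1$.

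Otherwise each summand has some even dimension $2d$, and has basis $t^{1-d},\dots,t^d$. For $1\le i\le d$, the map $gs$ sends
$$t^i\mapsto\lambda^it^{1-i},\qquad t^{1-i}\mapsto\lambda^{1-i}t^i.$$
So $gs$ is a direct sum of $n/2$ blocks of size 2, each of determinant $-\lambda$. ∎

**Proof of (A).** If $g$ is real in $GL_n(F)$, apply Lemma 1 with $\lambda=1$. If the image of $g$ is real in $PGL_n(F)$, then $g$ is similar to $\lambda g^{-1}$ for some $\lambda$, and Lemma 1 applies again. ∎

## 3. Proof of (B)

Put $F=\mathbb F_q$ and $G=SL_n(q)/Y$. Here $Y\le F^*$ is cyclic of order dividing $n$.

If $gY$ is real in $G$, then $g$ is similar to $\lambda g^{-1}$ for some $\lambda\in Y$. Take $s$ from Lemma 1. If $\det s=1$, then $gY$ is strongly real. This always happens when $q$ is even or $n$ is odd, so $G$ is good in those cases.

From now on let $q$ be odd and $n=2m$. Put
$$N=n_2,\qquad Q=(q-1)_2,\qquad y=|Y|_2\le\min(N,Q).$$
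There are five cases. Cases 1, 2 and 4 cover $N\ge4$, and Cases 2, 3 and 5 cover $N=2$.

**Case 1: $N\ge4$ and $y<N$. Then $G$ is good.**

Here $m$ is even and divisible by $|Y|$. So $(-\lambda)^m=1$, and Lemma 1 gives $\det s=1$.

**Case 2: $y=N<Q$. Then $G$ is good.**

Choose $\mu\in F^*$ of order $2N$. Then $\mu^2\in Y$ and $\mu^n=-1$. One of $s$ and $\mu s$ therefore lies in $SL_n(q)$. Its image in $G$ has square 1 and inverts $gY$.

**Case 3: $n=2$. Then $SL_2(q)$ is bad and $PSL_2(q)$ is good.**

The only elements of square 1 in $SL_2(q)$ are $\pm1$, so these are the only strongly real elements. Choose $a,b\in F$ with $a^2+b^2=-1$. Then $\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)\in SL_2(q)$ inverts $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so $SL_2(q)$ is bad.

Now suppose $hgh^{-1}=\pm g^{-1}$ in $SL_2(q)$. Then $g$ commutes with $h^2$, and hence with $h^2+1=\operatorname{tr}(h)\,h$. So either $h^2=-1$, or $h$ commutes with $g$ and $g=\pm g^{-1}$. In both cases the image of $g$ in $PSL_2(q)$ is strongly real.

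**Case 4: $y=N=Q\ge4$. Then $G$ is bad.**

Every $e\in Y$ that is a nonsquare in $F$ satisfies $e^m=-1$. Indeed $e^{2m}=1$, while the order of $e$ is divisible by $Q=N$, which does not divide $m$.

Choose $\lambda\in Y$ of order $N$. It is a nonsquare, and $\lambda^2\ne1$. Put
$$g=\begin{pmatrix}0&\lambda\\1&0\end{pmatrix}\oplus I_{m-1}\oplus\lambda I_{m-1}.$$
Then $\det g=-\lambda^m=1$. The first block has square $\lambda$, so the matrix
$$I_2\oplus\begin{pmatrix}0&I_{m-1}\\-I_{m-1}&0\end{pmatrix}\in SL_n(q)$$
conjugates $g$ to $\lambda g^{-1}$. Thus $gY$ is real.

Suppose that $h\in SL_n(q)$ satisfies $h^2=c\in Y$ and $hgh^{-1}=\nu g^{-1}$ with $\nu\in Y$. Comparing eigenvalues in $F$ gives $\{1,\lambda\}=\{\nu,\nu/\lambda\}$. Since $\lambda^2\neq1$, this forces $\nu=\lambda$. Hence $(hg)^2=\lambda c$.

One of $c$ and $\lambda c$ is a nonsquare $e$. A matrix with square $e$ has characteristic polynomial $(t^2-e)^m$. As $m$ is even, its determinant is $e^m=-1$. This contradicts $\det h=\det(hg)=1$.

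**Case 5: $N=2$, $n\ge6$, and $y=1$ or $Q=2$. Then $G$ is bad.**

Let $b\in GL_{m-1}(q)$ be multiplication by a generator of $\mathbb F_{q^{m-1}}^*$. Since $m-1\ge2$, it has no eigenvalue in $F$. Since the norm is surjective, $\det b$ generates $F^*$. Put
$$g=\begin{pmatrix}1&1\\0&1\end{pmatrix}\oplus b\oplus b^{-1}\in SL_n(q).$$
It is inverted by $\operatorname{diag}(1,-1)\oplus\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Multiplying this matrix by a suitable power of $I_2\oplus b\oplus I_{m-1}$, which commutes with $g$, makes its determinant 1. Thus $gY$ is real.

Suppose that $h\in SL_n(q)$ satisfies $h^2\in Y$ and $hgh^{-1}=\nu g^{-1}$ with $\nu\in Y$. The only eigenvalue of $g$ in $F$ is 1, so $\nu=1$. Hence $h$ preserves the kernel and image of each power of $g-1$.

In particular $h$ acts on the line $\ker(g-1)$ by some $\mu\in F^*$, and $h^2=\mu^2\in Y$. Now $\mu^n=\pm1$ is a square in $F$ and lies in $Y$. Since $y=1$ or $Q=2$, it equals 1. So $r=\mu^{-1}h$ inverts $g$ and satisfies $r^2=1$ and $\det r=1$.

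We compute $\det r$ in a second way. On the plane $\ker(g-1)^2$ we have $g\ne g^{-1}$, so there $r$ is a nonscalar involution and has determinant $-1$. On the complement $\operatorname{im}(g-1)^2$, the map $g-g^{-1}$ is invertible and anticommutes with $r$, so it interchanges the two eigenspaces of $r$. There $r$ has determinant $(-1)^{m-1}=1$. Hence $\det r=-1$, a contradiction.

This proves (B). ∎

## 4. The small exceptional covers

Gill and Singh treat central subgroups of odd order using characters [GS, Lemma 12.1]. A direct argument suffices.

**Lemma 2.** *Let $Z$ be a central subgroup of odd order in a finite group $H$. Then $H$ is good if and only if $H/Z$ is good.*

*Proof.* Suppose that $hZ$ inverts $xZ$, say $hxh^{-1}=zx^{-1}$ with $z\in Z$. Write $z=w^{-2}$ with $w\in\langle z\rangle$. Then $h$ inverts $wx$. So every real element of $H/Z$ has a real lift, and $H/Z$ is good if $H$ is.

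Conversely, let $H/Z$ be good and let $x\in H$ be real. We may choose $h$ above with $h^2\in Z$, and after replacing $h$ by $h^{|Z|}$ we have $h^2=1$. Then $wx$ is strongly real. Writing $\sim$ for conjugacy, we have $x\sim zx^{-1}\sim zx$. Hence $x\sim z^ix$ for all $i$, and in particular $x\sim wx$. ∎

By (F1) and (F2), the exceptional covers of groups other than $PSL_3(4)$ are the following five.

- The groups $2.PSL_2(4)\cong SL_2(5)$ and $2.PSL_3(2)\cong SL_2(7)$ are bad by (B).
- By Lemma 2, $3.PSL_2(9)$ is good because $PSL_2(9)$ is, and $6.PSL_2(9)$ is bad because $SL_2(9)$ is.
- The group $2.PSL_4(2)\cong2.A_8$ is bad. As in [GS], consider a 5-cycle. It is real in $A_8$, so its unique lift of order 5 is real. An involution of $A_8$ that inverts it preserves its five-point support, and so fixes a point. That involution is therefore a double transposition, and its lifts have order 4 by (F3).

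## 5. The covers of $PSL_3(4)$

Put $S=PSL_3(4)$ and $\mathbb F_4^*=\langle\omega\rangle$. By (B), $S$ is good.

### 5.1. Elements of even order

The matrices
$$(u,v,w):=\begin{pmatrix}1&u&w\\0&1&v\\0&0&1\end{pmatrix}$$
form a Sylow 2-subgroup $P$ of $S$, of index 315. They satisfy
$$(u,v,w)^2=(0,0,uv),\qquad[(u,v,w),(u',v',w')]=(0,0,uv'+u'v).$$
Thus $D=\{(0,0,w)\}$ is both the centre and the derived group of $P$.

For $k\in\mathbb F_4^*$ put $C_k=\{(u,ku,w):u,w\in\mathbb F_4\}$. Then $C_k\cong(\mathbb Z/4)^2$, with basis
$$e_k=(1,k,0),\qquad f_k=(\omega,k\omega,0).$$
Its subgroup of squares is $D$. The elements of order 4 in $P$ are those of the three sets $C_k\setminus D$.

The involutions of $S$ are images of transvections, so they are all conjugate. A matrix in $SL_3(4)$ that commutes with some $1\ne d\in D$ modulo scalars must commute with $d$, by comparison of eigenvalues. It is then upper triangular with diagonal $(\alpha,\alpha^{-2},\alpha)=(\alpha,\alpha,\alpha)$. Hence $C_S(d)=P$.

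It follows that every element of even order in $S$ is conjugate to $(0,0,1)$ or to some $x\in C_k\setminus D$. In the latter case $C_S(x)\le C_S(x^2)=P$, and so $C_S(x)=C_k$.

### 5.2. A criterion

Let $H$ be a cover of $S$ whose centre $Z$ is a 2-group, and put $Z^2=\{z^2:z\in Z\}$. Tildes denote lifts and preimages in $H$. For commuting $c,x\in S$ put
$$\{c,x\}=\tilde c\,\tilde x\,\tilde c^{-1}\tilde x^{-1}\in Z.$$
This does not depend on the lifts. It is multiplicative in each variable, invariant under simultaneous conjugation, and trivial when $x$ is a power of $c$. Define
$$z_k=\{e_k,f_k\}\qquad(k\in\mathbb F_4^*).$$

The next fact is known [GLS, Proposition 6.4.1], and we include a proof.

**Lemma 3.** *Every involution of $S$ lifts to an involution of $H$.*

*Proof.* Work first in $H/Z^2$. There all lifts of all involutions of $S$ have the same square $\varepsilon$, and $\varepsilon^2=1$. If $a,b$ are distinct commuting involutions of $S$, then
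$$\varepsilon=(\tilde a\tilde b)^2=\{b,a\}\,\tilde a^2\tilde b^2=\{b,a\}.$$
Take independent elements $a,b,c$ of $\{(u,0,w)\}\cong(\mathbb Z/2)^4$. Then $\varepsilon=\{bc,a\}=\{b,a\}\{c,a\}=\varepsilon^2=1$.

So in $H$, any lift $\tilde a$ of an involution has $\tilde a^2=z^2$ for some $z\in Z$. Then $z^{-1}\tilde a$ is an involution. ∎

**Lemma 4.** *The group $H$ is bad if and only if $1\ne z_k\in Z^2$ for some $k$.*

*Proof.* Real elements of $H$ map to real elements of $S$, so fix a real $x\in S$. Since $S$ is good, $x=ab$ with $a^2=b^2=1$. By Lemma 3, choose lifts with $\tilde a^2=\tilde b^2=1$, and put $\tilde x=\tilde a\tilde b$. Let
$$C=C_S(x),\qquad J=\{c\in C:(ac)^2=1\},$$
and let $\varphi:C\to Z$ be the homomorphism $c\mapsto\{c,x\}$.

The elements of $S$ that invert $x$ are the $ac$ with $c\in C$. For $z\in Z$, every lift of $ac$ conjugates $z\tilde x$ to $z\varphi(c)\tilde x^{-1}$. So $z\tilde x$ is real exactly when $z^{-2}\in\varphi(C)$. By Lemma 3, it is strongly real exactly when $z^{-2}\in\varphi(J)$. Thus all real lifts of $x$ are strongly real if and only if
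$$\varphi(C)\cap Z^2\subseteq\varphi(J).\tag{$*$}$$
Up to conjugacy there are three kinds of $x$.

*Suppose $x$ has odd order $l$.* Then $\varphi(c)^l=\{c,x^l\}=1$, so $\varphi$ is trivial. As $1\in J$, condition $(*)$ holds.

*Suppose $x=(0,0,1)$.* Take $a=1$. Then $C=P$, and $J$ contains $A=\{(u,0,w)\}$. For $v\ne0$, the element $(v^{-1},v,0)$ has square $x$ and so lies in $\ker\varphi$ (this observation is also used in [GS]). These three elements represent the nontrivial cosets of $A$ in $P$. Hence $\varphi(P)=\varphi(A)$, and $(*)$ holds.

*Suppose $x=(u,ku,w)$ with $u\ne0$.* Take $a=(u,0,0)$. For $c=(u',ku',w')\in C=C_k$ we have $(ac)^2=(0,0,(u+u')ku')$. Hence $J=D\cup xD$. Since $x=e_k^if_k^j$ with $i$ or $j$ odd, we get
$$\varphi(C)=\langle z_k\rangle,\qquad\varphi(J)=\varphi(D)=\langle z_k^2\rangle.$$
So $(*)$ fails exactly when $1\ne z_k\in Z^2$. ∎

In particular $2.PSL_3(4)$ is good, since there $Z^2=1$. It is missing from the list in [GS].

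### 5.3. Applying the criterion

That the Schur multiplier of $S$ is generated by commutators of lifts of commuting elements is known [BMP]. We prove the explicit form that we need.

**Lemma 5.** *The three elements $z_k$ generate $Z$.*

*Proof.* Factoring them out, we may assume that all $z_k=1$, and we must show that $Z=1$.

Each $\tilde C_k$ is now abelian. These groups contain $\tilde D$ and generate $\tilde P$, so $\tilde D$ is central in $\tilde P$. This has two consequences. First, commutators in $\tilde P$ are central, hence multiplicative in each variable. Second, $\{c,x\}=1$ whenever $x$ is an involution and $c\in C_S(x)$, because all involutions are conjugate into $D$.

Let $a_u$ and $b_v$ be lifts of $(u,0,0)$ and $(0,v,0)$. The $a_u$ commute with each other, and so do the $b_v$. Hence the derived group $\tilde P'$ is generated by the $[a_u,b_v]$. For $v\ne0$, both $a_1b_v$ and $a_ub_{uv}$ lie in $\tilde C_v$, so
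$$1=[a_1b_v,a_ub_{uv}]=[a_1,b_{uv}]\,[a_u,b_v]^{-1}.$$
Thus the homomorphism $w\mapsto[a_1,b_w]$ maps $(\mathbb F_4,+)$ onto $\tilde P'$, and $|\tilde P'|\le4$. Since $\tilde P'$ maps onto $D$, which has order 4, we get $Z\cap\tilde P'=1$.

The transfer $H\to\tilde P/\tilde P'$ sends $z\in Z$ to $z^{315}\tilde P'$, so it is injective on $Z$. It is also trivial, because $H$ is perfect. Hence $Z=1$. ∎

**End of the proof of (C).** Let $U$ be the universal cover of $S$. By (F1), its centre is $M\times T$ with $M\cong(\mathbb Z/4)^2$ and $|T|=3$. The covers of $S$ are the groups $U/K$ and $U/KT$ with $K\le M$. By Lemma 2, $U/K$ is good if and only if $U/KT$ is.

Form the elements $z_k\in M$ using the cover $U/T$. Conjugation by $\operatorname{diag}(1,1,\omega^{-1})$ sends $e_k\mapsto e_{\omega k}$ and $f_k\mapsto f_{\omega k}$. It lifts to an automorphism $\delta$ of $U$, and $\delta(z_k)=z_{\omega k}$.

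The images of the $z_k$ in $M/M^2$ generate it by Lemma 5, and they form one $\delta$-orbit. They are therefore its three nonidentity elements. So $z_k,z_{\omega k}$ is a basis of $M$ for each $k$.

Suppose that $z_k$ becomes a nontrivial square in $M/K$. Then $z_{\omega k}$ alone generates $M/K$. This group must be cyclic of order 4, with $z_k\equiv z_{\omega k}^2\pmod K$. Hence
$$K=K_k:=\langle z_kz_{\omega k}^2\rangle.$$
Conversely, $z_k$ is a nontrivial square in $M/K_k$.

By Lemma 4, the bad covers are exactly those for which $K$ is one of the $K_k$. Since $\delta$ permutes these subgroups transitively, there are exactly two bad covers up to isomorphism. They are $U/K_1T$ and $U/K_1$, with cyclic centres of orders 4 and 12.

It remains only to attach the conventional names. The two covers with centre $\mathbb Z/4$ are called $4_1.PSL_3(4)$ and $4_2.PSL_3(4)$, and they have 30 and 32 conjugacy classes respectively [B]. In the notation of Lemma 4, the number of classes above the class of any $x\in S$ is $|Z:\varphi(C)|$. For $U/K_1T$, the ten classes of $S$ contribute as follows.

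- The six classes of odd order contribute 4 each.
- The class of involutions contributes 2, since $\varphi(C)$ has exponent at most 2 and $\{e_\omega,f_\omega^2\}\ne1$.
- The three classes of order 4, one for each $C_k\setminus D$, contribute $2,1,1$, since $z_1,z_\omega,z_{\omega^2}$ have orders $2,4,4$.

The total is 30. So the bad covers are $4_1.PSL_3(4)$ and its triple cover $12_1.PSL_3(4)$. ∎
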